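\documentclass[11pt]{amsart}

\usepackage[textwidth=16cm, textheight=23cm,marginratio=1:1]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dg}{\trianglelefteq}
\newcommand{\brk}{\underline{\operatorname{R}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lem}{Lemma}[section]
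\newtheorem{twr}[lem]{Theorem}
\newtheorem{stwr}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{set}[lem]{Setting}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{Non-smoothable Gorenstein algebras with smoothable tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tensor square of a non-smoothable finite algebra can be smoothable. More precisely, for every $N$ we construct a local Gorenstein algebra whose $n$-th tensor power is smoothable exactly when $n\geq N$. We also construct Gorenstein algebras with no smoothable tensor power, all of whose powers become smoothable after tensoring with one fixed algebra $\kk[t]/(t^m)$. As a corollary, their multiplication tensors satisfy the asymptotic rank conjecture, although no Kronecker power of them has minimal border rank. The obstructions come from a new method, which studies negative deformations over finite covers of the ambient space.
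\end{abstract}

\maketitle

\section{Introduction}

A finite algebra of degree $d$ over an algebraically closed field $\kk$ of characteristic zero is \emph{smoothable} if it is a flat limit of reduced algebras. Equivalently, its spectrum lies on the component of the Hilbert scheme $\Hilb_d(\mathbb A^r)$ whose general point consists of $d$ distinct points. Recognising this component is a central problem in the deformation theory of finite schemes, see the survey \cite{Jel-open}. The Gorenstein case is of special interest, because it governs the difference between secant and cactus varieties \cite{BB}. Gorenstein algebras of degree at most $13$ are smoothable \cite{CJN}. From degree $14$ on there are other components, which are found by the method of \cite{IE}. Recently Oszer \cite{Oszer} showed that the Gorenstein locus is also non-reduced.

There are few general ways to produce smoothable algebras. The basic one is the tensor product: if $A$ and $B$ are smoothable, then so is $A\otimes B$, see \cite[Proposition 5.12]{BJ}. Flavi, Jelisiejew and Micha{\l}ek \cite{FJM} proved the analogous statement for symmetric powers. They also showed that an invariant subalgebra of a smoothable algebra can be non-smoothable. In complexity theory an algebra is used through its high tensor powers, so one would like to know the converse: \emph{if $A^{\otimes n}$ is smoothable, must $A$ be smoothable?} Our main result is that the answer is negative, and that the first smoothable power can be any prescribed one.

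\begin{twr}[Theorem \ref{main}]\label{main-intro}
For every $N\geq 1$ there is a finite local Gorenstein algebra $A$ such that, for $n\geq 1$, the algebra $A^{\otimes n}$ is smoothable if and only if $n\geq N$. In particular, there is a non-smoothable Gorenstein algebra with a smoothable tensor square.
\end{twr}

The theorem comes from a failure of cancellation for degenerations. Put $C_m=\kk[t]/(t^m)$.

\begin{twr}[Theorems \ref{catalysis} and \ref{obstruction}]\label{cat-intro}
For every $m\geq 2$ there is a finite standard graded Gorenstein algebra $A_m$, of some degree $d$, such that for all $n\geq 1$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The algebra $A_m^{\otimes n}\otimes C_m$ is a degeneration of the product of $d^n$ copies of $C_m$. In particular, it is smoothable.
\item If $B$ is a finite local algebra which is a complete intersection of degree less than $m$, then $A_m^{\otimes n}\otimes B$ is not smoothable. In particular, $A_m^{\otimes n}$ is not smoothable.
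\end{enumerate}
\end{twr}

The factor $C_m$ makes the smoothing possible and is recovered unchanged at the end. Thus it is a catalyst, in the sense familiar from the theory of entanglement \cite{JP}.

\subsection{Application to tensors}
A concise tensor $T\in\kk^d\otimes\kk^d\otimes\kk^d$ has border rank $\brk(T)\geq d$. It has \emph{minimal border rank} if equality holds. Its \emph{asymptotic rank} is $\lim_n \brk(T^{\boxtimes n})^{1/n}$, where $\boxtimes$ is the Kronecker product. Strassen's asymptotic rank conjecture \cite{Strassen}, in the general form of \cite[Problem 15.5]{BCS}, predicts that this limit is always $d$. This is clear for tensors of minimal border rank. By a theorem of Bl\"aser and Lysikov \cite{BL}, the multiplication tensor of a finite algebra has minimal border rank exactly when the algebra is smoothable.

Border rank can be strictly submultiplicative \cite{CGLV}, and there are general methods which bound the asymptotic rank by a number smaller than the border rank, see \cite{AL}. In unbalanced formats, rectangular matrix multiplication can even have the least possible asymptotic rank \cite{Cop}. However, we know of no non-smoothable algebra for which the conjecture has been verified in the literature. Our theorems provide such algebras, of two different kinds.

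\begin{stwr}[Corollary \ref{tensors}]
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $N\geq 1$ there is a concise symmetric tensor $T$ such that $T^{\boxtimes n}$ has minimal border rank if and only if $n\geq N$.
\item There is a concise symmetric tensor $T\in(\kk^d)^{\otimes 3}$ with $d^n<\brk(T^{\boxtimes n})\leq 2d^n$ for all $n\geq 1$. Its asymptotic rank is $d$.
\end{enumerate}
In both cases $T$ is the multiplication tensor of a local Gorenstein algebra.
\end{stwr}

\subsection{Non-smoothability and negative tangents}
The usual way to prove that a graded algebra $A$ is not smoothable is to show that it has trivial negative tangents, that is, $(T^1_A)_{<0}=0$, see \cite{IE,Jel-elem}. This cannot work for Theorem \ref{main-intro}. Indeed,
\[
T^1_{A\otimes B}=(T^1_A\otimes B)\oplus(A\otimes T^1_B),
\]
so the condition passes to all tensor powers. The negative tangents of our algebras have to be non-zero but obstructed.

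Obstructed negative tangents are the subject of \cite{Oszer}, which is our starting point. There, two algebras are glued along a point, and the negative deformations of the result are described in terms of the two pieces. We instead glue many pieces along shared quadratic equations, so that the negative deformations record the equations of a rational normal curve of degree $m$. These equations are broken into elementary relations, as in proofs of Murphy's law \cite{Vakil,Jel-path}.

The main new difficulty is that a smoothing of $A\otimes B$ mixes the two factors and need not induce any deformation of $A$. When $B$ is a complete intersection, we extract from such a smoothing a graded deformation of the equations of $A$ over a \emph{finite cover} of the ambient space, of degree at most $\dim_\kk B$. The cover need not be flat. Nevertheless, Kawamata--Viehweg vanishing shows that first-order computations in negative degrees remain valid on it. This step adapts Lazarsfeld's positivity argument for branched covers of projective space \cite{Laz-cover}.

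\subsection{Overview of the argument}
In Section \ref{sec-covers} we prove the rigidity statement for finite covers. In Section \ref{sec-framed} we use the spinor tenfold to construct a flat family of Gorenstein algebras of degree $6$ over the cone $\varphi_1^2+\dots+\varphi_8^2=0$. Attaching two copies of this family to a quadric of rank $8$ forces the quadric to remain a sum of eight squares under negative deformations. In Section \ref{sec-curve} we choose the quadrics so that a non-trivial deformation produces elements $y_0,\dots,y_m$, not all equal, with $y_{i-1}y_{i+1}=y_i^2$. This is impossible on a cover of degree less than $m$. On the other hand, the parametrisation $y_i=t_1^it_2^{m-i}$ gives the degeneration in Theorem \ref{cat-intro}(a). In Section \ref{sec-app} we deduce Theorem \ref{main-intro}, with $A=A_{2^N}\otimes C_2$.

\section{Preliminaries}
Throughout, $\kk$ is an algebraically closed field of characteristic zero. Algebras are commutative and unital. The \emph{degree} of a finite algebra is its dimension over $\kk$.

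\subsection{Degenerations of finite algebras}
Let $A$ and $A'$ have degree $d$. We write $A\dg A'$, and call $A$ a \emph{degeneration} of $A'$, if the multiplication table of $A$ lies in the closure of the $\operatorname{GL}_d$-orbit of the multiplication table of $A'$. This relation is transitive and compatible with direct products and tensor products. The algebra $A$ is smoothable if and only if $A\dg\kk^d$. In that case there is a finite free $\kk[[\pi]]$-algebra $\cA$ such that $\cA/\pi\cA\cong A$ and $\cA[\pi^{-1}]$ is reduced. See \cite{BJ,BL} for these standard facts.

\begin{lem}\label{basic}
Let $A$ be a finite algebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $f\in A$ we have $A\otimes C_m\dg A[t]/(t^m-f)$. In particular, $C_m\otimes C_{m'}\dg C_{mm'}$.
\item We have $C_{m+m'}\dg C_m\times C_{m'}$.
\item If $A$ is a free $C_m$-algebra of rank $d$ and all local rings of $A/tA$ are complete intersections, then $A\dg (C_m)^d$.
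\end{enumerate}
\end{lem}
\begin{proof}
For (a) use the family $A[t]/(t^m-\mu f)$, and rescale $t$ when $\mu\neq 0$. For (b) use the family $\kk[t]/(t^m(t-\mu)^{m'})$.

For (c) we may assume that $A$ is local. Write $A/tA=\kk[[z_1,\dots,z_r]]/(\bar f_1,\dots,\bar f_r)$. By flatness, $A=C_m[[z]]/(f_1,\dots,f_r)$ for suitable lifts $f_i$. The homomorphism $C_m[[\mu_1,\dots,\mu_r]]\to C_m[[z]]$ given by $\mu_i\mapsto f_i$ is finite and free of rank $d$, because this holds modulo $t$ and both rings are flat over $C_m$. Hence $C_m[[z]]$ is a finite free $\kk[[\mu]]$-algebra with special fibre $A$.

Let $\mathbb K$ be an algebraic closure of $\Frac\kk[[\mu]]$. The fibre over $\mathbb K$ is free over $\mathbb K[t]/(t^m)$. Its reduction modulo $t$ is $\kk[[z]]\otimes_{\kk[[\mu]]}\mathbb K$, which is \'etale since the characteristic is zero. So this fibre is isomorphic to $(\mathbb K[t]/(t^m))^d$, and the claim follows.
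\end{proof}

\subsection{The spinor tenfold}\label{sec-spinor}
We recall some classical facts, see \cite[Chapter III]{Chevalley}, \cite[Section 6]{RS} and \cite[Section 2]{Manivel}. Let $V$ be a quadratic space with an orthonormal basis $v_0,\dots,v_9$. Let $S$ be a half-spin representation of $\operatorname{Spin}(V)$. It has dimension $16$, and Clifford multiplication is a map $V\otimes S\to S^\vee$, written $v\cdot s$. The bilinear forms $\langle v_i\cdot s,s'\rangle$ on $S$ are symmetric and non-degenerate. The quadrics $Q_i(s)=\langle v_i\cdot s,s\rangle$ satisfy
\begin{equation}\label{fierz}
\sum_{i=0}^9 Q_i(s)\,v_i\cdot s=0.
\end{equation}
Differentiating in the direction $p\in S$ gives
\begin{equation}\label{fierz-polar}
\sum_{i=0}^9 2\langle v_i\cdot s,p\rangle\, v_i\cdot s+\sum_{i=0}^9 Q_i(s)\,v_i\cdot p=0.
\end{equation}
The quadrics $Q_i$ generate the ideal of the \emph{spinor tenfold} $\Sigma\subset\PP(S)$. It is a smooth variety of dimension $10$. Its homogeneous coordinate ring is Gorenstein, with $h$-vector $(1,5,5,1)$.

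The annihilator in $V$ of a non-zero element of $S$ or $S^\vee$ is isotropic. For $[s]\in\Sigma$ the annihilator $U_s$ has dimension $5$, and these spaces form a vector bundle $\cU$ on $\Sigma$. If $[s],[s']\in\Sigma$ and $\dim(U_s\cap U_{s'})\geq 3$, then the span of $s$ and $s'$ lies in the cone over $\Sigma$.

\begin{lem}\label{disjoint}
Let $[s],[s']\in\Sigma$, and assume that $s-s'$ is not in the cone over $\Sigma$. Then $V\cdot s\cap V\cdot s'=0$.
\end{lem}
\begin{proof}
A non-zero element $v\cdot s=v'\cdot s'$ is annihilated by $U_s\cap v^\perp$ and by $U_{s'}\cap v'^\perp$. Both spaces have dimension at least $4$, and they lie in a common isotropic space, of dimension at most $5$. Hence $\dim(U_s\cap U_{s'})\geq 3$, a contradiction.
\end{proof}

\begin{lem}\label{bott}
The bundles $\cU(j)$ with $-7\leq j\leq 0$ have no cohomology. Every global section of $\cU(1)$ has the form $s\mapsto\sum_i2\langle v_i\cdot s,p\rangle v_i$ for some $p\in S$.
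\end{lem}
\begin{proof}
We apply the Borel--Weil--Bott theorem. The bundle $\cU(j)$ corresponds to the weight $(0,0,0,0,-1)+\frac j2(1,1,1,1,1)$. Adding the half-sum of the positive roots gives $(4,3,2,1,-1)+\frac j2(1,1,1,1,1)$. For $-7\leq j\leq0$ two of these coordinates add up to zero, so the cohomology vanishes. For $j=1$ the weight is $\frac12(1,1,1,1,-1)$, so $h^0(\cU(1))=16$. By \eqref{fierz-polar}, the formula in the statement defines a map $S\to H^0(\cU(1))$. It is injective, since $Q_0$ is non-degenerate and $\Sigma$ spans $\PP(S)$. Hence it is bijective.
\end{proof}

\section{Rigidity over finite covers}\label{sec-covers}
In this section $P=\kk[\xi_1,\dots,\xi_\nu]$ is a standard graded polynomial ring with $\nu\geq2$, and $\pi$ is a further variable of positive rational degree. The main result is Lemma \ref{rigidity}. It says that linear equations with no solutions of negative degree over $P$ remain rigid over every finite graded extension of $P[\pi]$.

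\begin{defi}
A \emph{graded cover} of $P$, or of $P[\pi]$, is a $\QQ$-graded domain $R$ which contains it as a graded subring and is finite over it. The \emph{rank} of the cover is the degree of the extension of fraction fields.
\end{defi}

The degrees occurring in a graded cover lie in $\frac1r\ZZ_{\geq0}$ for some $r$, and $R_0=\kk$. The normalisation of a graded cover is a graded cover. We can also enlarge a graded cover so that it contains a root of a given homogeneous element $f$, by taking the quotient of $R[T]/(T^r-f)$ by a minimal prime. If $R$ is a graded cover of $P[\pi]$, then $P\cap\pi R=0$ by lying over. The symbol $\equiv$ always denotes congruence modulo $\pi$.

\begin{lem}\label{functional}
Let $R$ be a graded cover of $P$ and let $f\in R$ be non-zero and homogeneous. There is a $P$-linear map $\tau\colon R\to P$ such that $\tau(f)\neq0$ and $\tau(R_\alpha)\subset P_{\lfloor\alpha\rfloor}$ for all $\alpha\in\QQ$.
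\end{lem}
\begin{proof}
Let the degrees of $R$ lie in $\frac1r\ZZ$. We may enlarge $R$ so that it contains $r$-th roots of all $\xi_i$. These have no common zero on $\Proj R$, so the shift of $R$ by $1/r$ defines an ample line bundle on $\Proj R$. Let $L$ be its pullback to a projective resolution of singularities $X\to\Proj R$, and let $\psi\colon X\to\PP^{\nu-1}$ be the induced generically finite morphism. Then $L$ is nef and big, $L^r=\psi^*\OO(1)$, and $R_{j/r}\subset H^0(X,L^j)$.

Write $\deg f=l+j/r$ with integers $l$ and $0\leq j<r$, and put
\[
\cE=\psi_*(\omega_{X/\PP^{\nu-1}}\otimes L^{-j})=\psi_*(\omega_X\otimes L^{r\nu-j}).
\]
The Grauert--Riemenschneider and Kawamata--Viehweg theorems \cite[Section 4.3]{Laz} give
\[
H^i(\PP^{\nu-1},\cE(-i))=H^i(X,\omega_X\otimes L^{r(\nu-i)-j})=0\qquad\text{for }1\leq i\leq\nu-1.
\]
Thus $\cE$ is $0$-regular, and therefore globally generated.

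The trace pairing $\cE\otimes\psi_*L^j\to\OO$ is perfect at the generic point. The element $f$ is a section of $(\psi_*L^j)(l)$ which is non-zero at the generic point. Hence some global section of $\cE$ defines a map $\psi_*L^j\to\OO$ which does not annihilate $f$. It induces a $P$-linear map $\bigoplus_{i\in\ZZ}R_{i+j/r}\to P$ sending $R_{i+j/r}$ to $P_i$. We extend it by zero in the other degrees.
\end{proof}

\begin{lem}\label{rigidity}
Let $R$ be a graded cover of $P[\pi]$. Let $d_1,\dots,d_r$ be integers and let $\eps=(\eps_1,\dots,\eps_r)$ be a column vector with $\eps_j\in R_{d_j}\cap\pi R$. Let $M$ be a matrix over $P$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the entries of $M\eps$ lie in the ideal $\pi\cdot(\eps_1,\dots,\eps_r)$ of $R$;
\item for every integer $i\geq1$, the matrix $M$ is injective on $\bigoplus_jP_{d_j-i}$.
\end{enumerate}
Then $\eps=0$.
\end{lem}
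\begin{proof}
Suppose that $\eps\neq0$. We may assume that $R$ is normal. Let $\delta$ be the minimum of the numbers $\operatorname{ord}_{\mathfrak p}(\eps_j)/\operatorname{ord}_{\mathfrak p}(\pi)$, taken over all $j$ and all minimal primes $\mathfrak p$ of $\pi R$. It is a positive rational number. Adjoining a root of $\pi$ and normalising does not change $\delta$, so we may assume that $\pi^\delta\in R$. Then $\eps=\pi^\delta\eps'$, where $\eps'$ has entries in $R$ and is non-zero modulo some minimal prime $\mathfrak p$ of $\pi R$.

The ring $R/\mathfrak p$ is a graded cover of $P$. By (a), the image $e$ of $\eps'$ in this ring satisfies $Me=0$. Its $j$-th entry has degree $d_j-\gamma$, where $\gamma=\delta\deg\pi>0$. Apply Lemma \ref{functional} to a non-zero entry of $e$. We get a non-zero vector $\tau(e)\in\bigoplus_jP_{d_j-\lceil\gamma\rceil}$ with $M\tau(e)=0$. This contradicts (b).
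\end{proof}

The next lemma lets us pass from quadratic relations to linear ones. A linear map $\iota\colon E\to R_1$ induces a map $\Sym^2E\to R_2$, which we also denote by $\iota$.

\begin{lem}\label{lagrangian}
Let $R$ be a graded cover of $P[\pi]$, let $E$ be a vector space of dimension $2r$, and let $\beta\in\Sym^2E$ be non-degenerate. Let $\iota_0\colon E\to P_1$ and $\iota\colon E\to R_1$ be linear maps with $\iota\equiv\iota_0$. If $\iota_0$ has rank $r$ and $\iota(\beta)=0$, then $\iota$ vanishes on $\ker\iota_0$.
\end{lem}
\begin{proof}
We have $\iota_0(\beta)\in P\cap\pi R=0$. Hence $\beta=\sum_{j=1}^ra_jb_j$, where $a_1,\dots,a_r$ is a basis of $\ker\iota_0$ and $b_j\in E$. Since $\beta$ is non-degenerate, the $a_j$ and $b_j$ span $E$. So the linear forms $\iota_0(b_j)$ are linearly independent. The elements $\eps_j=\iota(a_j)\in R_1\cap\pi R$ satisfy
\[
\sum_j\iota_0(b_j)\eps_j=\sum_j\bigl(\iota_0(b_j)-\iota(b_j)\bigr)\eps_j\in\pi\cdot(\eps_1,\dots,\eps_r).
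\]
They vanish by Lemma \ref{rigidity}.
\end{proof}

\section{Framed algebras}\label{sec-framed}
In this section we introduce the class of algebras which contains our examples. In Proposition \ref{critical} we turn a smoothing of $A\otimes B$ into a graded lifting of the equations of $A$. In Proposition \ref{structure} we describe all graded liftings.

\subsection{A family over a quadric cone}
Let $K\subset S$ be a general $4$-dimensional subspace which is isotropic for $Q_0$, and let $W=K^\perp$ be its orthogonal with respect to $Q_0$. Choose coordinates $x=(x_1,\dots,x_4)$ and $\varphi=(\varphi_1,\dots,\varphi_8)$ on $W$ such that $K=\{\varphi=0\}$ and $Q_0|_W=\varphi_1^2+\dots+\varphi_8^2$. We write $s(x,\varphi)\in S$ for the point of $W$ with these coordinates. Put
\[
\Sigma_W=\Sigma\cap\PP(W),\qquad G=\kk[x,\varphi]/(Q_0|_W,\dots,Q_9|_W),\qquad O=\kk[\varphi]/(\varphi_1^2+\dots+\varphi_8^2).
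\]

\begin{prop}\label{family}
The space $\PP(K)$ is disjoint from $\Sigma$. The scheme $\Sigma_W$ is smooth of dimension $6$ and spans $\PP(W)$. The ring $G$ is a free $O$-module of rank $6$, and all fibres of $\Spec G\to\Spec O$ are Gorenstein. The fibre over the vertex has Hilbert function $(1,4,1)$, the other fibres are locally complete intersections, and the general fibre is reduced.
\end{prop}
\begin{proof}
The group $\operatorname{SO}(S,Q_0)$ acts transitively on the $14$-dimensional quadric $\{Q_0=0\}$, which contains $\Sigma$. The intersection of this quadric with $\PP(W)$ has dimension $10$ and is smooth away from $\PP(K)$. By Kleiman's transversality theorem \cite{Kleiman}, for general $K$ we have $\PP(K)\cap\Sigma=\emptyset$, and $\Sigma_W$ is smooth of dimension $6$. Thus $G$ is the quotient of the coordinate ring of $\Sigma$ by a regular sequence of four linear forms. It is a reduced Gorenstein ring of dimension $7$ with $h$-vector $(1,5,5,1)$. In particular, $\Sigma_W$ spans $\PP(W)$.

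Since $\PP(K)\cap\Sigma=\emptyset$, the ring $G$ is finite over $O$, so it is a graded maximal Cohen--Macaulay $O$-module. By \cite{BEH}, every such module is a direct sum of shifts of $O$ and of the two spinor modules. A spinor module is the cokernel of an $8\times8$ matrix of linear forms, so its $h$-vector is $(8)$. No entry of $(1,5,5,1)$ is as large as $8$. Hence $G$ is free. The factorisation $1+5T+5T^2+T^3=(1+T)(1+4T+T^2)$ gives the rank and the Hilbert function of the fibre over the vertex.

The fibres are Gorenstein because $G$ is. Away from the vertex we have a finite flat morphism of smooth schemes in characteristic zero, which gives the remaining claims.
\end{proof}

\begin{defi}
A \emph{frame} in a $\kk$-algebra $Z$ is a tuple $\varphi\in Z^8$ with $\sum\varphi_i^2=0$. Given a finite family of frames $\Phi=(\varphi^g)_g$, take four new variables $x^g=(x^g_1,\dots,x^g_4)$ for each index $g$. Put $s^g=s(x^g,\varphi^g)$ and
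\[
Z\langle\Phi\rangle=Z[x^g:\text{all }g]\big/\bigl(Q_i(s^g):1\leq i\leq9,\ \text{all }g\bigr).
\]
\end{defi}

This is the tensor product over $Z$ of base changes of $G$, one for each $g$. Hence $Z\langle\Phi\rangle$ is a finite free $Z$-algebra with Gorenstein fibres, and its formation commutes with base change. If every frame has an invertible entry, then the fibres are locally complete intersections.

\begin{set}\label{setting}
Let $\kk[z]$ be a standard graded polynomial ring. Let $\Phi=(\varphi^g)_g$ be a finite non-empty family of $8$-tuples of linearly independent linear forms in $z$, in which every tuple occurs at least twice. Let $J_0$ be the linear span of the quadrics $q^g=\sum_i(\varphi_i^g)^2$. Assume that $Z=\kk[z]/(J_0)$ is finite. We call $A=Z\langle\Phi\rangle$ a \emph{framed algebra}.

We write $A=P/(J)$, where $P$ is the polynomial ring in $z$ and all $x^g$, and
\[
J=J_0\oplus\bigoplus_gJ^g\subset P_2,\qquad J^g=\langle Q_1(s^g),\dots,Q_9(s^g)\rangle.
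\]
Note that $Q_0(s^g)=q^g$. By Proposition \ref{family}, the nine generators of $J^g$ remain linearly independent after setting $z=0$. In particular, the sum above is direct.
\end{set}

A tensor product of framed algebras is framed: one takes the union of the variables and the union of the frames. The following lemma is the only first-order computation that we need.

\begin{lem}\label{linear}
In Setting \ref{setting}, fix $g$ and put $s=s^g$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $e\in V$ and $e\cdot s=0$, then $e=0$.
\item Let $e\in P_1\otimes V$ and $\sigma\in J\otimes S^\vee$ satisfy $e\cdot s+\sigma=0$. Then there is $p\in S$ such that
\[
e=\sum_{i=0}^9 2\langle v_i\cdot s,p\rangle v_i,\qquad\sigma=\sum_{i=0}^9Q_i(s)\,v_i\cdot p.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{bott} and the Koszul complex of the four linear forms defining $\Sigma_W$ in $\Sigma$ give
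\begin{equation}\label{restriction}
H^0(\Sigma_W,\cU)=0,\qquad H^0(\Sigma_W,\cU(1))=H^0(\Sigma,\cU(1)).
\end{equation}
The first equality implies (a).

For (b), set $z=0$ and $x^g=0$. This shows that $\sigma$ has no component in $J^h\otimes S^\vee$ for $h\neq g$. Write $\sigma=\sigma'+\sigma''$ with $\sigma'\in J_0\otimes S^\vee$ and $\sigma''\in J^g\otimes S^\vee$. Let $\Omega\subset\Spec P$ be the locus where $s$ lies in the cone over $\Sigma$. It is the product of the cone over $\Sigma_W$ and an affine space. On $\Omega$ we have $\sigma''=0$, hence $\sigma'\in V\cdot s$.

The value of $\sigma'$ depends only on $z$. Over a general point $z$ of the quadric $q^g=0$ there are two points of $\Omega$ with different values of $x^g$. The two values of $s$ differ by a non-zero element of $K$, so $\sigma'(z)=0$ by Lemma \ref{disjoint}. Therefore $\sigma'$ is divisible by $q^g$, and $e\cdot s=0$ on $\Omega$.

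Complete $x^g,\varphi^g$ to a basis of $P_1$. The coefficient in $e$ of each additional basis element is a section of $\cU$ on $\Sigma_W$, so it is zero. Thus $e$ depends only on $x^g,\varphi^g$ and defines a section of $\cU(1)$ on $\Sigma_W$. Since $\Sigma_W$ spans $\PP(W)$, the formula for $e$ follows from \eqref{restriction} and Lemma \ref{bott}. The formula for $\sigma$ follows from \eqref{fierz-polar}.
\end{proof}

\subsection{Liftings}
We keep Setting \ref{setting} and make two choices. First, for every $g$ we fix a basis $f^g_0,\dots,f^g_l$ of $J$ with $f^g_i=Q_i(s^g)$ for $i\leq9$. We put $v_i=0$ for $i>9$, so that \eqref{fierz} reads $\sum_{i=0}^l f_i^g\,v_i\cdot s^g=0$. Second, we fix a basis of $S$. Since $Z$ is finite, the coordinates of the spinors $s^g$ span $P_1$. We choose among these coordinates a basis $\xi_1,\dots,\xi_\nu$ of $P_1$.

\begin{defi}\label{lifting}
Let $R$ be a $P[\pi]$-algebra. A \emph{lifting} of $A$ over $R$ consists of a $\kk$-linear map $J\to R$, $f\mapsto\tilde f$, and of elements $w_i^g\in R\otimes S^\vee$, such that
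\begin{equation}\label{eq-lifting}
\tilde f\equiv f,\qquad w_i^g\equiv v_i\cdot s^g,\qquad\sum_{i=0}^l\tilde f_i^g\,w_i^g=0
\end{equation}
for all $f$, $i$ and $g$. We define $\tilde s^g\in R\otimes S$ by $v_0\cdot\tilde s^g=w_0^g$, so that $\tilde s^g\equiv s^g$. The lifting is
\begin{itemize}
\item \emph{trivial} if the congruences in \eqref{eq-lifting} are equalities;
\item \emph{normalised} if the chosen coordinates of the spinors $\tilde s^g$ are equal to $\xi_1,\dots,\xi_\nu$;
\item \emph{graded of rank $b$} if, for some positive rational degree of $\pi$, the ring $R$ is a graded cover of $P[\pi]$ of rank $b$, all $\tilde f$ have degree $2$, and all $w_i^g$ have degree $1$.
\end{itemize}
\end{defi}

\begin{prop}\label{critical}
Let $A$ be a framed algebra. Let $B$ be a finite local algebra which is a complete intersection of degree $b$. If $A\otimes B$ is smoothable, then $A$ has a non-trivial normalised graded lifting of rank at most $b$.
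\end{prop}
\begin{proof}
\emph{Step 1: a lifting over a complete domain.}
Write $B=\kk[[t_1,\dots,t_r]]/(h_1,\dots,h_r)$. Let $\cA=\kk[[\pi,\xi,t]]/\cI$ be a smoothing of $A\otimes B$ over $\kk[[\pi]]$. By flatness, $\cI\cap(\pi)=\pi\cI$, and $\cI$ is generated by lifts $\tilde h_j$ of the $h_j$ and lifts $\tilde f$ of the elements $f\in J$. We choose $\tilde f$ linearly in $f$. Put
\[
\cP=\kk[[\pi,\xi,t]]/(\tilde h_1,\dots,\tilde h_r),\qquad\text{so that}\qquad\cA=\cP/(\tilde f:f\in J).
\]
The entries of $\sum_i\tilde f_i^g\,v_i\cdot s^g$ lie in $\cI\cap(\pi)=\pi\cI$. Hence there are $w_i^g\in\cP\otimes S^\vee$ satisfying \eqref{eq-lifting}.

Now replace each $\xi_j\in\cP$ by the corresponding coordinate of the spinors $\tilde s^g$. This changes the $P$-algebra structure of $\cP$ only by multiples of $\pi$. So \eqref{eq-lifting} still holds, and the lifting becomes normalised. The ring $\cP$ is a complete intersection with the system of parameters $\pi,\xi_1,\dots,\xi_\nu$, and $\cP/(\pi,\xi)=B$. Thus $\cP$ is free of rank $b$ over $\hat P=\kk[[\pi,\xi]]$. Let $\cD$ be the quotient of $\cP$ by a minimal prime. It is a finite extension of $\hat P$ of some degree $b'\leq b$, and it inherits the lifting.

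\emph{Step 2: the degree of $\pi$.}
Let $\eps_1,\eps_2,\ldots\in\pi\cD$ be the finite list consisting of the differences $\tilde f-f$, for $f$ in a basis of $J$, and of the coordinates of all $w_i^g-v_i\cdot s^g$. Put $d_j=2$ for elements of the first kind and $d_j=1$ for those of the second kind. The characteristic polynomial of $\eps_j$ over $\Frac\hat P$ has the form
\begin{equation}\label{charpoly}
T^{b'}+\sum_{i=1}^{b'}c_{j,i}T^{b'-i},\qquad c_{j,i}\in\pi^i\hat P.
\end{equation}
We claim that some $c_{j,i}$ contains a monomial $\pi^\alpha\xi^\beta$ with $|\beta|<id_j$.

Suppose not. Then every $\tilde f$ is integral over the ideal $(\xi)^2\cD$. Let $\mathfrak n\subset\cD$ be a prime lying over $(\xi)\subset\hat P$. It contains all $\tilde f$ and does not contain $\pi$, so it defines a point of $\Spec\cA[\pi^{-1}]$. This scheme is reduced and zero-dimensional, so the elements $\tilde f$ generate $\mathfrak n\cD_{\mathfrak n}$. Hence $\mathfrak n\cD_{\mathfrak n}$ is integral over its square. This is impossible, as one sees from a discrete valuation ring dominating $\cD_{\mathfrak n}$. The claim follows.

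Let $\lambda$ be the maximum of $(id_j-|\beta|)/\alpha$ over all such monomials. The maximum exists and is a positive rational number, because the numerators are bounded positive integers and the denominators are positive integers. Let $\operatorname{val}$ be the monomial valuation on $\hat P$ with $\operatorname{val}(\pi)=\lambda$ and $\operatorname{val}(\xi_j)=1$. Then $\operatorname{val}(c_{j,i})\geq id_j$ for all $i,j$. Equality holds for some pair, say with $j=j_0$.

\emph{Step 3: initial forms.}
Extend $\operatorname{val}$ to an algebraic closure of $\Frac\hat P$. All roots of \eqref{charpoly} have value at least $d_j$, and for $j=j_0$ some root has value exactly $d_{j_0}$. Embed $\Frac\cD$ in the algebraic closure so that $\eps_{j_0}$ is this root. The associated graded ring of the valued field $\Frac\cD$ is a $\QQ$-graded domain containing $P[\pi]$, with $\deg\pi=\lambda$. Let $R$ be its subring generated over $P[\pi]$ by the classes of the elements $\eps_j/\pi$ in degrees $d_j-\lambda$.

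By \eqref{charpoly}, these classes are integral over $P[\pi]$, so $R$ is a graded cover. Its rank is at most $b'$. Indeed, a non-trivial $\hat P$-linear relation among non-zero elements of $\Frac\cD$ gives, in its lowest degree, a non-trivial $P[\pi]$-linear relation among their initial forms. Finally, take the classes of the $\tilde f$ in degree $2$ and of the $w_i^g$ in degree $1$. They form a normalised graded lifting over $R$. It is non-trivial, since the class of $\eps_{j_0}$ in degree $d_{j_0}$ is non-zero.
\end{proof}

\begin{prop}\label{structure}
Consider a graded lifting of a framed algebra over $R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $g$ we have $\tilde s^g=s(\tilde x^g,\tilde\varphi^g)$, where $\tilde x^g\equiv x^g$ and $\tilde\varphi^g\equiv\varphi^g$ have entries in $R_1$. Moreover, $\tilde q^g=\sum_i(\tilde\varphi_i^g)^2$.
\item If the lifting is normalised and there is a linear map $\iota\colon\kk[z]_1\to R_1$ with $\iota(\varphi^g)=\tilde\varphi^g$ for all $g$, then the lifting is trivial.
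\end{enumerate}
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{spinor-form}
\tilde f_i^g=Q_i(\tilde s^g)\quad(0\leq i\leq9),\qquad w_i^g=v_i\cdot\tilde s^g\quad(0\leq i\leq l).
\end{equation}
Fix $g$ and omit it from the notation. Put $e_i=\tilde f_i-Q_i(\tilde s)$ for $i\leq9$, and $\sigma_i=w_i-v_i\cdot\tilde s$ for all $i$. These are divisible by $\pi$, and $\sigma_0=0$. Subtract the identity \eqref{fierz} for $\tilde s$ from the last equation of \eqref{eq-lifting}. We find that the entries of
\[
\sum_{i=0}^9e_i\,v_i\cdot s+\sum_{i=1}^lf_i\,\sigma_i
\]
lie in $\pi$ times the ideal generated by the $e_i$ and the coordinates of the $\sigma_i$.

We check condition (b) of Lemma \ref{rigidity} for this linear expression. A solution with $e_i\in\kk$ and $\sigma_i=0$ vanishes by Lemma \ref{linear}(a). A solution with $e_i\in P_1$ and $\sigma_i\in S^\vee$ comes from some $p\in S$, by Lemma \ref{linear}(b). Comparing the coefficients of $f_0$ gives $v_0\cdot p=0$, so $p=0$. Hence Lemma \ref{rigidity} applies and proves \eqref{spinor-form}.

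Now choose $h\neq g$ with $\varphi^h=\varphi^g$. Then $Q_0(\tilde s^g)-Q_0(\tilde s^h)=\tilde q^g-\tilde q^h=0$. This is a non-degenerate quadratic relation among $32$ elements of $R_1$. They are congruent to linear forms which span the $16$-dimensional space $\langle x^g,x^h,\varphi^g\rangle$. By Lemma \ref{lagrangian}, every linear relation among the coordinates of $s^g$ holds for $\tilde s^g$. So $\tilde s^g\in R_1\otimes W$, which proves (a).

For (b), extend $\iota$ to $P_1$ by $x^g\mapsto\tilde x^g$. Then $\tilde s^g=\iota(s^g)$ for all $g$. The lifting is normalised, so $\iota(\xi_j)=\xi_j$ for all $j$. Hence $\tilde s^g=s^g$. Since the quadrics $Q_i(s^g)$ span $J$, the lifting is trivial by \eqref{spinor-form}.
\end{proof}

\subsection{Split quadrics}
Fix a graded lifting over $R$. The \emph{support} $E_q\subset P_1$ of a quadric $q$ is the smallest subspace such that $q\in\Sym^2E_q$. Thus $q$ is a non-degenerate element of $\Sym^2E_q$.

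\begin{defi}
A \emph{splitting} of $q\in J_0$ is a linear map $\iota_q\colon E_q\to R_1$, congruent to the inclusion, such that $\iota_q(q)=\tilde q$. If it exists, we say that $q$ is \emph{split}.
\end{defi}

By Proposition \ref{structure}, each $q^g$ is split by $\varphi^g\mapsto\tilde\varphi^g$.

\begin{lem}\label{gluing}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $q_1,\dots,q_r\in J_0$ be split. Assume that $\sum c_iq_i=0$ with all $c_i\in\kk$ non-zero, and that $\sum_i\dim E_{q_i}=2\dim\sum_iE_{q_i}$. Then the splittings $\iota_{q_i}$ are restrictions of a single linear map on $\sum_iE_{q_i}$. In particular, splittings are unique.
\item Let $q_1,\dots,q_4\in J_0$ have linearly independent supports. If all sums $q_i+q_j$ with $i\neq j$ are split, then all $q_i$ are split.
\item Let $q,\Delta,\Delta'\in J_0$ have linearly independent supports. Assume that $\Delta$, $\Delta'$, $q+\Delta$ and $q+\Delta'$ are split. Then $q$ is split, $\iota_{q+\Delta}=\iota_q\oplus\iota_\Delta$, and $\iota_{q+\Delta'}=\iota_q\oplus\iota_{\Delta'}$.
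\end{enumerate}
\end{lem}
\begin{proof}
For (a), apply Lemma \ref{lagrangian} to $E=\bigoplus E_{q_i}$ and $\beta=\bigoplus c_iq_i$, noting that $\sum c_i\tilde q_i=0$. Uniqueness is the case of the relation $q-q=0$.

For (b), apply (a) to the relation $(q_1+q_2)+(q_3+q_4)-(q_1+q_3)-(q_2+q_4)=0$ and to its permutations. It follows that the restriction $\iota_i$ of $\iota_{q_i+q_j}$ to $E_{q_i}$ does not depend on $j$. The elements $\delta_i=\tilde q_i-\iota_i(q_i)$ satisfy $\delta_i+\delta_j=0$ for all $i\neq j$, so they vanish.

For (c), apply (a) to $(q+\Delta)-(q+\Delta')-\Delta+\Delta'=0$. The resulting linear map splits both $q+\Delta$ and $\Delta$, so it splits their difference $q$.
\end{proof}

\section{The algebra of a rational normal curve}\label{sec-curve}
In this section we fix $m\geq2$ and construct the algebra $A_m$. We then prove the two parts of Theorem \ref{cat-intro}.

\subsection{The construction}
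Let $Y\subset\kk[t_1,t_2]$ be the subring generated by the elements $y_i=t_1^it_2^{m-i}$ for $0\leq i\leq m$. It is the coordinate ring of the rational normal curve of degree $m$. Setting $t_1=t_2$ and $\theta=t_1^m$ gives a surjection $Y\to\kk[\theta]$ with $y_i\mapsto\theta$ for all $i$. We denote base change along it by a bar.

Let $a$ be a new variable, and let $\cL$ be the set of linear forms
\[
a,\qquad y_i,\ \ y_i+a,\ \ y_i-a\quad(0\leq i\leq m),\qquad y_i+y_j,\ \ y_i-y_j+2a\quad(0\leq i<j\leq m).
\]
For every $\ell\in\cL$ the form $\bar\ell\in\langle\theta,a\rangle$ is non-zero. Put $\eta=y_0+y_m\in\cL$. Each of the following expressions has the shape $\sum_{\ell\in\cL}c_\ell\ell^2$. We call the coefficient vectors $c$ obtained in this way \emph{admissible}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $(\ell+\ell')^2+(\ell-\ell')^2-2\ell^2-2\ell'^2$, where $(\ell,\ell')$ is $(y_i,a)$, or $(y_i+a,\,y_j-a)$ with $i<j$.
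\item\label{R2} $(y_{i-1}+y_{i+1})^2-y_{i-1}^2-y_{i+1}^2-2y_i^2$, where $0<i<m$.
\item\label{R3} $(y_0+y_m)^2-y_0^2-y_m^2$.
\item\label{R4} $a^2$.
\end{enumerate}
The expressions \ref{R1} and \ref{R2} vanish in $Y[a]$, and \ref{R3} equals $2y_0y_m$.

Take further variables $\zeta_\ell,\zeta'_\ell$ for $\ell\in\cL$, and $u_1,\dots,u_{14}$. Define
\[
\cZ=\frac{Y[a,\ \zeta_\ell,\ \zeta'_\ell,\ u_i]}{\bigl(y_0y_m,\ \ a^2,\ \ \zeta_\ell^2-\ell^2,\ \ \zeta_\ell'^2-\ell^2,\ \ u_i^2-\eta^2\bigr)},
\]
where $\ell$ runs over $\cL$ and $1\leq i\leq14$. This ring is obtained from $Y/(y_0y_m)$ by successively adjoining square roots. So it is finite and free over $Y/(y_0y_m)$, and its fibres are complete intersections. We also write $u_{15}=\zeta_\eta$ and $u_{16}=\zeta'_\eta$. Then $u_i^2=\eta^2$ in $\cZ$ for all $i\leq16$.

We call the following quadrics \emph{short}:
\[
\zeta_\ell^2-\ell^2,\quad\zeta_\ell'^2-\ell^2,\quad\zeta_\ell^2-\zeta_\ell'^2\quad(\ell\in\cL),\qquad\sum c_\ell\zeta_\ell^2,\quad\sum c_\ell\zeta_\ell'^2\quad(c\text{ admissible}).
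\]
They vanish in $\cZ$. Each is written as a combination of $r$ squares with non-zero coefficients, where $1\leq r\leq4$. For such $r$ put
\[
\Delta_r=u_1^2+\dots+u_{7-r}^2-(7-r)u_{8-r}^2,
\]
and let $\Delta_r'$ be obtained from $\Delta_r$ by replacing each $u_i$ with $u_{i+7}$. Consider the quadrics
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\sum_{i\in I}u_i^2-\sum_{i\in I'}u_i^2$, for disjoint four-element subsets $I,I'\subset\{1,\dots,16\}$;
\item\label{F2} $q+\Delta_r$ and $q+\Delta'_r$, for each short quadric $q$, where $r$ is the number of squares in $q$.
\end{enumerate}
Each of them vanishes in $\cZ$ and is a combination of exactly eight squares. After absorbing square roots of the coefficients, it gives a frame in $\cZ$. Let $\Phi$ be the family of these frames, each taken twice. Every frame has an entry which is a non-zero multiple of some $u_i$.

\begin{defi}
We put $A_m=\cZ\langle\Phi\rangle\otimes_Y\kk[\theta]=\bar\cZ\langle\bar\Phi\rangle$, graded by giving degree one to all variables, including $\theta$.
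\end{defi}

\begin{lem}\label{is-framed}
The algebra $A_m$ is a framed algebra. It is finite, local and Gorenstein.
\end{lem}
\begin{proof}
The ring $\bar\cZ$ is the finite graded complete intersection in the variables $\theta,a,\zeta_\ell,\zeta_\ell',u_1,\dots,u_{14}$ defined by
\begin{equation}\label{base}
\theta^2,\qquad a^2,\qquad\zeta_\ell^2-\bar\ell^2,\qquad\zeta_\ell'^2-\bar\ell^2,\qquad u_i^2-\bar\eta^2.
\end{equation}
Hence $A_m$ is finite, local and Gorenstein. The eight entries of each frame in $\bar\Phi$ are linearly independent, because $\bar\ell\neq0$ and the short quadrics do not involve $u_1,\dots,u_{14}$.

It remains to check that the quadrics of the frames span all the quadrics \eqref{base}. The span of the quadrics \ref{F1} contains all differences $u_i^2-u_j^2$, hence all $\Delta_r$ and $\Delta_r'$. Using \ref{F2} we get the images of all short quadrics. This gives the last three types in \eqref{base}. The admissible vectors \ref{R3} and \ref{R4} then give $\theta^2$ and $a^2$.
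\end{proof}

\subsection{The degeneration}

\begin{twr}\label{catalysis}
Let $d$ be the degree of $A_m$. Then $A_m^{\otimes n}\otimes C_m\dg(C_m)^{d^n}$ for all $n\geq1$.
\end{twr}
\begin{proof}
The ring $\mathcal C=\cZ\langle\Phi\rangle\otimes_Y\kk[t_1,t_2]$ is finite and free over $\kk[t_1,t_2]/(t_1^mt_2^m)$. The latter ring is finite and free over $\kk[t_1-t_2]$. So the algebras $\mathcal C_\mu=\mathcal C/(t_1-t_2-\mu)$, for $\mu\in\kk$, form a flat family. Its special fibre is
\[
\mathcal C_0=A_m[t]/(t^m-\theta),
\]
which has degree $md$.

Let $\mu\neq0$. Then $\mathcal C_\mu$ is free over $\kk[t_1]/(t_1^m(t_1-\mu)^m)\cong C_m\times C_m$. At both points of this base the function $\eta=t_1^m+t_2^m$ is non-zero. Therefore all $u_i$ are invertible in the fibres of $\cZ$ over these two points, and every frame has an invertible entry. These fibres of $\cZ$ are complete intersections. A flat extension of a complete intersection with complete intersection fibres is again a complete intersection. Hence the two fibres of $\mathcal C_\mu$ over $C_m\times C_m$ are locally complete intersections. Lemma \ref{basic}(c) gives $\mathcal C_\mu\dg(C_m)^d$.

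It follows that $\mathcal C_0\dg(C_m)^d$. By Lemma \ref{basic}(a) we obtain $A_m\otimes C_m\dg(C_m)^d$. Consequently
\[
A_m^{\otimes n}\otimes C_m\dg\bigl(A_m^{\otimes(n-1)}\otimes C_m\bigr)^d,
\]
and the theorem follows by induction on $n$.
\end{proof}

\subsection{The obstruction}
Fix $n\geq1$ and a graded lifting of the framed algebra $A_m^{\otimes n}$ over a graded cover $R$. In the next two lemmas we consider the variables and frames of one tensor factor. Short quadrics now mean their images in $J_0$, in which $\ell$ is replaced by $\bar\ell$.

\begin{lem}\label{curve}
There are elements $\tilde y_0,\dots,\tilde y_m\in R_1$, all congruent to $\theta$, with
\[
\tilde y_{i-1}\tilde y_{i+1}=\tilde y_i^2\qquad(0<i<m),
\]
which have the following property. If they are all equal, then there is a linear map $\iota$ from the span of the variables of $\bar\cZ$ to $R_1$ such that $\iota(\varphi^g)=\tilde\varphi^g$ for all frames $\varphi^g$ of the chosen factor.
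\end{lem}
\begin{proof}
\emph{The variables $u_i$.} Divide $\{1,\dots,16\}$ into eight ordered pairs $(i,j)$ in any way, and consider the eight quadrics $u_i^2-u_j^2$. The sum of any four of them has type \ref{F1}, so it is split. By Lemma \ref{gluing}(b), the sum of any two of them is split. Applying the same lemma again, each $u_i^2-u_j^2$ is split. Next apply Lemma \ref{gluing}(a) to the relations
\[
(u_i^2-u_j^2)+(u_j^2-u_k^2)+(u_k^2-u_i^2)=0.
\]
It shows that the image $\tilde u_i$ of $u_i$ under the splitting of $u_i^2-u_j^2$ does not depend on $j$. By linearity, the map $u_i\mapsto\tilde u_i$ splits every quadric $\sum\gamma_iu_i^2$ with $\sum\gamma_i=0$. These include $\Delta_r$, $\Delta'_r$ and the quadrics \ref{F1}.

\emph{The short quadrics.} By \ref{F2} and Lemma \ref{gluing}(c), all short quadrics are split. Apply Lemma \ref{gluing}(a) to
\[
(\zeta_\ell^2-\bar\ell^2)-(\zeta_\ell'^2-\bar\ell^2)-(\zeta_\ell^2-\zeta_\ell'^2)=0.
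\]
We obtain elements $\tilde\zeta_\ell,\tilde\zeta'_\ell,\tilde\ell\in R_1$ such that the three splittings are given by $\zeta_\ell\mapsto\tilde\zeta_\ell$, $\zeta'_\ell\mapsto\tilde\zeta'_\ell$ and $\bar\ell\mapsto\tilde\ell$. Note that $\tilde\ell$ may depend on $\ell$, and not only on $\bar\ell$. By uniqueness of splittings, $\tilde\zeta_\eta=\tilde u_{15}$ and $\tilde\zeta'_\eta=\tilde u_{16}$.

For an admissible vector $c$, apply Lemma \ref{gluing}(a) to
\[
\Bigl(\sum c_\ell\zeta_\ell^2\Bigr)-\Bigl(\sum c_\ell\zeta_\ell'^2\Bigr)-\sum c_\ell\,(\zeta_\ell^2-\zeta_\ell'^2)=0.
\]
If $c$ has $r$ non-zero entries, then the dimensions of the supports add up to $r+r+2r$, while the supports span a space of dimension $2r$. So the first two quadrics are also split by $\zeta_\ell\mapsto\tilde\zeta_\ell$ and $\zeta_\ell'\mapsto\tilde\zeta'_\ell$.

\emph{The relations.} Let $c$ be of type \ref{R1} or \ref{R2}. Then $\sum c_\ell\zeta_\ell^2=\sum c_\ell(\zeta_\ell^2-\bar\ell^2)$ in $J_0$. Applying the linear map $f\mapsto\tilde f$ gives $\sum c_\ell\tilde\zeta_\ell^2=\sum c_\ell(\tilde\zeta_\ell^2-\tilde\ell^2)$, that is,
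\begin{equation}\label{lifted-relation}
\sum c_\ell\tilde\ell^2=0.
\end{equation}
For type \ref{R1}, this is a non-degenerate quadratic relation among four elements. They are congruent to linear forms spanning the plane $\langle\theta,a\rangle$. By Lemma \ref{lagrangian}, $\widetilde{\ell\pm\ell'}=\tilde\ell\pm\tilde\ell'$ for every pair $(\ell,\ell')$ in \ref{R1}. Using first the pairs $(y_i,a)$ and then the pairs $(y_i+a,y_j-a)$, we see that $\ell\mapsto\tilde\ell$ is the restriction to $\cL$ of a linear map on $\langle y_0,\dots,y_m,a\rangle$. Now \eqref{lifted-relation} for type \ref{R2} says that $\tilde y_{i-1}\tilde y_{i+1}=\tilde y_i^2$.

Finally, assume that all $\tilde y_i$ are equal. Define $\iota$ by sending $\theta,a,\zeta_\ell,\zeta_\ell',u_i$ to $\tilde y_0,\tilde a,\tilde\zeta_\ell,\tilde\zeta'_\ell,\tilde u_i$. Then $\iota(\bar\ell)=\tilde\ell$ for all $\ell\in\cL$. Hence $\iota$ splits all short quadrics and all quadrics \ref{F1} and \ref{F2}. By uniqueness of splittings, $\iota(\varphi^g)=\tilde\varphi^g$.
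\end{proof}

\begin{lem}\label{degree}
If the rank $b$ of $R$ is less than $m$, then the elements $\tilde y_i$ of Lemma \ref{curve} are all equal.
\end{lem}
\begin{proof}
The elements $\tilde y_i$ are non-zero, since $\theta\notin\pi R$. Put $\rho=\tilde y_1/\tilde y_0\in\Frac R$. Then $\tilde y_i=\rho^i\tilde y_0$ for all $i$.

Fix $i$. Let $P'\subset R$ be the subring generated by $\pi$, by $\tilde y_i$, and by all variables of $P$ other than $\theta$. These elements generate the same ideal of $R$ as the variables of $P[\pi]$. By the graded Nakayama lemma, $R$ is finite over $P'$. By a dimension count, $P'$ is a polynomial ring in the listed generators. It has the same Hilbert series as $P[\pi]$. The rank of a graded module is the limit at $1$ of the ratio of its Hilbert series to that of the ring, so $R$ has rank $b$ over $P'$ as well.

Let $\mathfrak p$ be a prime of height one in the normalisation of $R$. Since $\tilde y_i$ is a prime element of $P'$, the number $\operatorname{ord}_{\mathfrak p}(\tilde y_i)$ is either zero or a ramification index over $P'$. Hence $0\leq\operatorname{ord}_{\mathfrak p}(\tilde y_i)\leq b<m$. On the other hand,
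\[
m\operatorname{ord}_{\mathfrak p}(\rho)=\operatorname{ord}_{\mathfrak p}(\tilde y_m)-\operatorname{ord}_{\mathfrak p}(\tilde y_0).
\]
So $\operatorname{ord}_{\mathfrak p}(\rho)=0$ for every $\mathfrak p$. Thus $\rho$ is an element of degree zero of the normalisation, that is, $\rho\in\kk$. Since $(\rho-1)\theta\equiv\tilde y_1-\tilde y_0\equiv0$, we get $\rho=1$.
\end{proof}

\begin{twr}\label{obstruction}
Let $n\geq1$, and let $B$ be a finite local algebra which is a complete intersection of degree less than $m$. Then $A_m^{\otimes n}\otimes B$ is not smoothable.
\end{twr}
\begin{proof}
Suppose that it is smoothable. The algebra $A_m^{\otimes n}$ is framed by Lemma \ref{is-framed}. By Proposition \ref{critical}, it has a non-trivial normalised graded lifting of rank less than $m$. Apply Lemmas \ref{curve} and \ref{degree} to each tensor factor. We obtain a linear map $\iota$ with $\iota(\varphi^g)=\tilde\varphi^g$ for all frames. By Proposition \ref{structure}(b) the lifting is trivial, a contradiction.
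\end{proof}

\section{Applications to tensor powers}\label{sec-app}
We now combine the two theorems of Section \ref{sec-curve}. The point is that $N$ copies of $C_2$ together deform to $C_{2^N}$, and a single copy of $C_{2^N}$ serves all tensor factors.

\begin{twr}\label{main}
Let $N\geq1$, $m=2^N$ and $A=A_m\otimes C_2$. Then $A$ is a finite local Gorenstein algebra. For $n\geq1$, the algebra $A^{\otimes n}$ is smoothable if and only if $n\geq N$.
\end{twr}
\begin{proof}
We have $A^{\otimes n}=A_m^{\otimes n}\otimes C_2^{\otimes n}$, and $C_2^{\otimes n}$ is a local complete intersection of degree $2^n$. If $n<N$, then $A^{\otimes n}$ is not smoothable by Theorem \ref{obstruction}. If $n\geq N$, then parts (a) and (b) of Lemma \ref{basic} give
\[
C_2^{\otimes n}\dg C_{2^n}\dg(C_m)^{2^{n-N}}.
\]
So $A^{\otimes n}$ is a degeneration of a product of copies of $A_m^{\otimes n}\otimes C_m$. This product is smoothable by Theorem \ref{catalysis}.
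\end{proof}

\begin{remark}
The degrees of our examples are very large, and we have not tried to reduce them. We do not know the smallest degree of a non-smoothable algebra with a smoothable square. We also do not know whether Theorem \ref{obstruction} holds when $B$ is not a complete intersection.
\end{remark}

\subsection{Application to border rank and cactus varieties}
Let $A$ be a finite Gorenstein algebra of degree $d$, and let $\omega\colon A\to\kk$ be a generator of the $A$-module $\operatorname{Hom}_\kk(A,\kk)$. The trilinear form
\[
T_A(f_1,f_2,f_3)=\omega(f_1f_2f_3)
\]
is symmetric and concise, and it is isomorphic to the multiplication tensor of $A$. Moreover, $T_{A\otimes B}\cong T_A\boxtimes T_B$. By \cite[Section 3]{BL}, we have $\brk(T_A)=d$ if and only if $A$ is smoothable.

\begin{stwr}\label{tensors}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $A$ be as in Theorem \ref{main}. Then $T_A^{\boxtimes n}$ has minimal border rank if and only if $n\geq N$.
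\item Let $m\geq2$, and let $d$ be the degree of $A_m$. Then $d^n<\brk(T_{A_m}^{\boxtimes n})\leq md^n$ for all $n\geq1$. In particular, the asymptotic rank of $T_{A_m}$ is $d$.
\end{enumerate}
\end{stwr}
\begin{proof}
Part (a) follows from Theorem \ref{main}. The lower bound in (b) follows from Theorem \ref{obstruction} with $B=\kk$. For the upper bound, note that $A_m^{\otimes n}$ is a quotient of $A_m^{\otimes n}\otimes C_m$, so its multiplication tensor is a restriction of the multiplication tensor of the latter algebra. By Theorem \ref{catalysis}, that tensor has border rank $md^n$.
\end{proof}

The same algebras show that a Kronecker square can move a form from the cactus variety into the secant variety. For $e\geq3$, let $F_{A,e}\in\Sym^eA^\vee$ be the form $f\mapsto\omega(f^e)$. The Kronecker square of this symmetric tensor is $F_{A\otimes A,e}$.

\begin{stwr}
Let $A$ be as in Theorem \ref{main} with $N=2$, let $d$ be its degree, and let $e\geq3$. The form $F_{A,e}$ lies on the $d$-th cactus variety of the Veronese variety, but not on the $d$-th secant variety. Its Kronecker square lies on the $d^2$-th secant variety of the corresponding Veronese variety.
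\end{stwr}
\begin{proof}
As a functional on $\Sym^eA$, the form $F_{A,e}$ factors through the multiplication $\Sym^eA\to A$. So it lies in the linear span of the Veronese image of $\Spec A$, which gives the first claim. If it had border rank at most $d$, then so would $T_A$, which arises by substituting $1$ for $e-3$ of the arguments. This is false, since $A$ is not smoothable.

Finally, extend $\omega\otimes\omega$ to a linear functional on a smoothing of $A\otimes A$. On a reduced geometric fibre, the corresponding form is a linear combination of $d^2$ powers of linear forms. Passing to the limit gives the last claim.
\end{proof}

\end{document}
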